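\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\rme}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[An integrability criterion of optimal order]{Differential Galois Theory and Planar Polynomial Vector Fields: an Integrability Criterion of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

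\begin{document}

\begin{abstract}
Acosta-Hum\'anez, L\'azaro, Morales-Ruiz and Pantazi stated an obstruction to the rational integrability of a planar polynomial field, in terms of its $k$-th variational equation along an invariant curve. They conjectured that it also excludes elementary first integrals. We prove that the conjecture is true for $k=2,3$, false for every $k\geq4$, and true for all $k$ once the hypothesis is corrected. We then prove a converse of finite order. A field of degree $N$, whose line at infinity is invariant and carries only reduced singular points, has an elementary first integral if and only if the variational equation of order $2N+1$ has an abelian Galois group. This order is optimal for every $N\geq 2$. We obtain similar criteria for Liouvillian first integrals and for invariant curves of positive self-intersection.
\end{abstract}

\maketitle

\section{Introduction}

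The Galois groups of the variational equations along a particular solution give necessary conditions for the integrability of a vector field (see \cite{MRS,AZ}). For polynomial fields in the plane, Acosta-Hum\'anez, L\'azaro, Morales-Ruiz and Pantazi \cite{ALMP} reduced these conditions to a sequence of Risch equations. Their test can only prove non-integrability, and it has no stopping rule. In this paper we determine which first integrals it excludes, and we show that for a generic field it decides integrability at an explicit order.

Consider the field
\[
X=P\frac{\partial}{\partial x}+Q\frac{\partial}{\partial y},
\]
with $P\neq0$ and $Q$ coprime polynomials. Let $\cF$ be the foliation defined by $\Omega=Q\,dx-P\,dy$. Let $\Gamma$ be an irreducible invariant algebraic curve, in $\PP^2$ or in a smooth projective surface birational to it, and put $K=\C(\Gamma)$. Choose rational functions $s,t$ such that $s$ is non-constant on $\Gamma$ and $t$ vanishes on $\Gamma$ to first order. Writing $'=d/ds$, the foliation becomes
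\begin{equation}\label{eq:fol}
t'=f(s,t)=\sum_{j\geq1}\beta_j\frac{t^j}{j!},\qquad \beta_j\in K .
\end{equation}
For a rational graph $y=\varphi(x)$ we take $s=x$, $t=y-\varphi(x)$. For the line at infinity we take $s=y/x$, $t=1/x$.

Substituting $t=\sum_{j\geq1}\varphi_jz^j/j!$ in \eqref{eq:fol} gives the variational equation $\VE_k$ for $\varphi_1,\dots,\varphi_k$. We denote by $G_k$ the Galois group over $K$ of its linearised form, and we put
\[
\alpha=\beta_1,\qquad \omega=\rme^{\int\alpha\,ds},\qquad \theta_{k-1}=\int\beta_k\,\omega^{k-1}ds .
\]
The hypotheses of \cite{ALMP}, where $\Gamma$ is a rational graph, are the following.
\begin{itemize}
\item[(H1)] $\VE_1$ has an irregular singular point, and the residues of $\alpha$ are integers.
\item[(Hk)] $\theta_{k-1}\notin K(\omega)$, where $k\geq2$.
\end{itemize}
A field is \emph{rationally integrable} if it has a rational first integral or commutes with an independent rational field. The foliation is rationally integrable if $X/P$ is. The main result of \cite{ALMP}, Theorem~3.4, asserts that (H1) and (Hk), for some $k\geq2$, exclude rational integrability. It is conjectured in \cite[Section~7]{ALMP} that they exclude elementary first integrals. Our first result settles this conjecture. Note that (H1) implies that $\omega$ is transcendental over $K$.

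\begin{thmA}
Assume that $\omega$ is transcendental over $K$.
\begin{itemize}
\item[(a)] If some $G_k$ is not abelian, then $X$ has no elementary first integral, and neither $X$ nor $\cF$ is rationally integrable. If some $G_k$ has dimension at least $3$, then $X$ has no Liouvillian first integral.
\item[(b)] If {\rm(H2)} or {\rm(H3)} holds, then $X$ has no elementary first integral.
\item[(c)] For every $k\geq4$ there is a polynomial field which satisfies {\rm(H1)} and {\rm(Hk)}, has an elementary first integral, and defines a rationally integrable foliation.
\end{itemize}
\end{thmA}

Thus, for $k\geq4$, hypothesis (Hk) must be corrected both in the conjecture and in \cite[Theorem~3.4]{ALMP}. The correct hypothesis is again the unsolvability of a Risch equation (Remark~\ref{rem:correct}).

Our main result is a converse of (a) that uses a single variational equation. A singular point is \emph{reduced} if its eigenvalues are not both zero and their quotient is not a positive rational number. Saddle-nodes are allowed, so $\VE_1$ may be regular or irregular.

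\begin{thmB}
Let $X$ have degree $N\geq2$. Assume that the line at infinity $\Gamma$ is invariant and that the singular points of $\cF$ on it are reduced.
\begin{itemize}
\item[(a)] $X$ has an elementary first integral if and only if $G_{2N+1}$ is abelian. This is also equivalent to the rational integrability of $\cF$.
\item[(b)] Let $k>N+1+\sqrt{5N^2-2N+1}$, for instance $k=4N$. Then $X$ has a Liouvillian first integral if and only if $\dim G_k\leq2$.
\item[(c)] For every $N\geq2$, statement {\rm(a)} fails with $2N$ in place of $2N+1$, and {\rm(b)} fails for $k=3N$. For $N=6$, where {\rm(b)} requires $k>20$, it fails for $k=20$.
\end{itemize}
\end{thmB}

The hypothesis holds for all fields of degree $N$ outside a countable union of algebraic hypersurfaces. Nothing is assumed about the finite singular points. The orders depend only on $N$, and not on the eigenvalues. We do not determine the optimal order in (b) for every $N$: it lies between $3N+1$ and $(1+\sqrt5)N+2$.

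Parts (a) and (b) are a special case of a result for curves of any genus. Let $S$ be a smooth projective surface birational to $\PP^2$ and let $\Gamma\subset S$ be smooth. Locally, $\cF$ is defined by sections $\Omega_U$ of $\Omega^1_S(\log\Gamma)$ with isolated zeros. They generate a line bundle $\cO(-L)$. Let $c$ be the total number of their zeros, counted with multiplicity, and put
\[
\delta=\Gamma^2,\qquad \nu=L\cdot\Gamma,\qquad \kappa=2\,\mathrm{genus}(\Gamma)-2+\nu .
\]

\begin{thmC}
Assume that $\delta>0$ and that the singular points of $\cF$ on $\Gamma$ are reduced. For $\eps\in\{0,1\}$ let
\[
k_\eps=\frac{\nu+\sqrt{\kappa^2+\nu^2-\delta L^2+4\eps\delta c}}{\delta}.
\]
\begin{itemize}
\item[(a)] For $k>k_0$, the following are equivalent: $G_k$ is abelian; $\cF$ is defined by a closed rational $1$-form; $\cF$ is rationally integrable; $X$ has an elementary first integral.
\item[(b)] For $k>k_1$, the field $X$ has a Liouvillian first integral if and only if $\dim G_k\leq2$.
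\end{itemize}
\end{thmC}

The radicand is non-negative by the Hodge index theorem. For $\delta=0$ both statements fail at every order, even under (H1) (see Example~3).

\medskip

Let us compare these results with earlier work. The criterion of \cite{ALMP} was taken up in \cite{AY} and applied to bifurcation problems. Obstructions of the kind in Theorem~A(a) can be derived from Casale's work on the Malgrange groupoid \cite{Ca06,Ca09}. We give a direct proof, and claim no novelty for the principle. Combot \cite{Co} proved a converse of the Ayoul--Zung theorem on a covering of a neighbourhood of the curve. He uses all the variational equations, and assumes that the first normal one is Fuchsian, non-resonant and Diophantine. The formal linearisation of Section~\ref{sec:galois} appears there in the abelian case.

In the Fuchsian case $G_k$ is the Zariski closure of the $k$-jets of the holonomy of $\Gamma$. Camacho, Lins Neto and Sad \cite{CLS} and Cerveau and Sad \cite{CS} deduced global integrability when the whole holonomy group is abelian or solvable, under conditions on the singular points. Pyartli \cite{Py} classified the corresponding quadratic fields, under conditions on the eigenvalues. The idea of constructing a closed form along $\Gamma$ and extending it through the singular points comes from \cite{CLS,CS}. What is new in Theorems~B and~C is that a jet of explicit order suffices. The lack of such a bound is pointed out, for a related problem, in \cite{CW}. We obtain it from Bogomolov's instability theorem, used in the manner of Reider \cite{Re}. Finally, Cousin, Lins Neto and Pereira \cite{CLP} decide Liouvillian integrability, in the absence of rational first integrals, by a different method whose bounds involve the Camacho--Sad indices.

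\medskip

In Section~\ref{sec:galois} we compute the groups $G_k$ and relate them to closed forms. Section~\ref{sec:A} proves Theorem~A. Section~\ref{sec:C} proves Theorem~C and Theorem~B(a),(b). Section~\ref{sec:ex} describes the resulting procedure and contains the examples that prove Theorem~B(c).

\section{The Galois groups and the Risch equations}\label{sec:galois}

In this section $\omega$ is transcendental over $K$. For $j\in\Z$ define the Risch operator
\[
\cR_j:K\to K,\qquad \cR_jh=h'+j\alpha h,
\]
so that $(h\omega^j)'=(\cR_jh)\,\omega^j$. It is injective for $j\neq0$. Expanding the elements of $K(\omega)$ as Laurent series in $\omega$, we see that for a finite sum with $a_j\in K$,
\begin{equation}\label{eq:liou}
\int\sum_ja_j\omega^j\,ds\in K(\omega)\iff a_j\in\cR_j(K)\ \text{ for all } j .
\end{equation}
In particular, (Hk) means that $\beta_k\notin\cR_{k-1}(K)$.

Passing from $t$ to $t+ht^{j+1}$, with $h\in K$, adds $\cR_jh$ to the coefficient of $t^{j+1}$ in \eqref{eq:fol} and keeps the lower ones. For $j=1,2,\dots$ in turn, we remove this coefficient if it lies in $\cR_j(K)$, and otherwise we do nothing. We obtain a variable $u=t+\cdots\in K[[t]]$ such that
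\begin{equation}\label{eq:nf}
u'=u\,\phi,\qquad \phi=\alpha+\sum_{j\geq1}b_ju^j,\qquad b_j=0\ \text{ or }\ b_j\notin\cR_j(K).
\end{equation}
Let $m$ and $n$ be the first and the second index $j$ with $b_j\neq0$. We give them the value $\infty$ when they do not exist.

\begin{proposition}\label{prop:groups}
If $k\leq m$, then $G_k\simeq\C^*$. If $k>m$, then $G_k$ is not abelian. Moreover, $\dim G_k\leq2$ if and only if $k\leq n$.
\end{proposition}

\begin{proof}
The Picard--Vessiot field of order $k$ is $F_k=K(\varphi_1,\dots,\varphi_k)$, for any solution with $\varphi_1\neq0$ (see \cite{MRS}). Two such solutions differ by a change of $z$ with constant coefficients. The field $F_k$ is unchanged when we pass from $t$ to $u$. Put $I_j=\int b_j\omega^jds$ and $w=u/\omega$. Then
\[
w'=I_m'w^{m+1}+I_n'w^{n+1}+O(w^{n+2}),
\]
where terms with an infinite index are omitted. A solution is
\[
w=z(1-mI_mz^m)^{-1/m}+I_nz^{n+1}+O(z^{n+2}).
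\]
Hence $F_k=K(\omega)$ for $k\leq m$, $F_k=K(\omega,I_m)$ for $m<k\leq n$, and $F_{n+1}=K(\omega,I_m,I_n)$.

By \eqref{eq:liou}, no non-trivial $\C$-linear combination of $I_m$ and $I_n$ lies in $K(\omega)$. By the Kolchin--Ostrowski theorem \cite{Kol}, they are algebraically independent over $K(\omega)$. This gives the dimensions. It also shows that $G_{m+1}$ consists of all the maps $(\omega,I_m)\mapsto(\lambda\omega,\lambda^mI_m+\mu)$ with $\lambda\in\C^*$ and $\mu\in\C$. This group is not abelian, and it is a quotient of $G_k$ for $k>m$.
\end{proof}

\begin{remark}\label{rem:sym}
If $f\in tK[[t^r]]$, the only non-trivial changes made above have $r\mid j$, and they preserve this property. So $m$ and $n$, when finite, are multiples of $r$.
\end{remark}

We now describe $m$ and $n$ without coordinates. We write forms in the bases $ds,\,dt/t$ and $ds\wedge dt/t$. A form is \emph{logarithmic} if its coefficients lie in $K[[t]]$, the completed local ring of the surface along $\Gamma$. It is \emph{zero modulo $t^k$} if they lie in $t^kK[[t]]$. The \emph{residue} of a logarithmic form $A\,ds+B\,dt/t$ is $B|_\Gamma$. These notions do not depend on $s$ and $t$, and $d$ preserves congruences modulo $t^k$.

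For a form $\Omega_0$ defining $\cF$ and for $\eps\in\{0,1\}$, consider the system
\begin{equation}\tag{$E_\eps$}
d\eta=0,\qquad \eta\wedge\Omega_0=\eps\,d\Omega_0 .
\end{equation}
Replacing $\Omega_0$ by $g\Omega_0$ replaces $\eta$ by $\eta+\eps\,dg/g$. Whenever we speak of residues on $\Gamma$ or of solutions modulo $t^k$, we take $\Omega_0$ logarithmic and non-zero modulo $t$. The following statement does not depend on the choice of such an $\Omega_0$.

\begin{proposition}\label{prop:forms}
Let $k\geq1$.
\begin{itemize}
\item[(a)] $k\leq m$ if and only if $(E_0)$ has a logarithmic solution modulo $t^k$ with residue $1$.
\item[(b)] $k\leq n$ if and only if $(E_1)$ has a logarithmic solution modulo $t^k$.
\item[(c)] Every exact solution of $(E_1)$ with coefficients in $K((t))$ is logarithmic. If $m<\infty$, its residue is $m$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\Omega_0=du/u-\phi\,ds$ and $\eta=A\,ds+B\,du/u$, with $B=\sum B_ju^j$. The system reads
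\begin{equation}\label{eq:AB}
A=\eps\,u\,\partial_u\phi-B\phi,\qquad \partial_sB=u\,\partial_uA .
\end{equation}
Eliminating $A$, and putting $b_j=0$ for $j\leq0$, we get
\begin{equation}\label{eq:rec}
\cR_jB_j=\eps j^2b_j-j\sum_{i\geq1}b_iB_{j-i}.
\end{equation}
Solutions modulo $t^k$ correspond to the equations with $j<k$.

We solve them in increasing order of $j$. By injectivity, $B_j=0$ for $j<0$. Next, $B_0$ is an arbitrary constant and $B_j=0$ for $0<j<m$. The equation for $j=m$ is $\cR_mB_m=m(\eps m-B_0)b_m$. It holds exactly when $B_0=\eps m$ and $B_m=0$. Then $B_j=0$ for $m<j<n$. The equation for $j=n$ is $\cR_nB_n=\eps\,n(n-m)b_n$, which has no solution if $\eps=1$. The three assertions follow.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We use two classical results.

\begin{theorem}[\cite{PS,Si}]\label{thm:PS}
If $X$ has an elementary first integral, then $R\,\Omega$ is closed for some $R\neq0$ such that $R^q\in\C(x,y)$ for an integer $q\geq1$. The field $X$ has a Liouvillian first integral if and only if $(E_1)$, with $\Omega_0=\Omega$, has a rational solution.
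\end{theorem}

A closed rational $1$-form in the plane can be written as $dg+\sum\lambda_i\,df_i/f_i$, so it has an elementary primitive. If a rational field $Z$, independent of $X$, commutes with $X$ or with $X/P$, then $\Omega/\Omega(Z)$ is closed. Hence rational integrability implies that there is an elementary first integral. Conversely, if $R\,(dy-(Q/P)dx)$ is closed and rational, then $R^{-1}\partial/\partial y$ commutes with $X/P$.

\begin{proof}[Proof of {\rm(a)}]
Suppose that $X$ has an elementary first integral. By Theorem~\ref{thm:PS}, system $(E_1)$ with $\Omega_0=du/u-\phi\,ds$ has a solution $\eta=dW/(qW)$, where $W=wu^r+\cdots\in K((u))$ and $w\neq0$. Its residue is $r/q$. The first equation of \eqref{eq:AB}, at $u=0$, gives $\cR_rw=0$, so $r=0$. By Proposition~\ref{prop:forms}(c) we get $m=\infty$, and all the $G_k$ are abelian.

If $X$ has a Liouvillian first integral, Theorem~\ref{thm:PS} and Proposition~\ref{prop:forms}(b),(c) give $n=\infty$. So $\dim G_k\leq2$ for all $k$.
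\end{proof}

\begin{proof}[Proof of {\rm(b)}]
A solution of $\VE_3$ is $\varphi_1=\omega$, $\varphi_2=\omega\theta_1$, $\varphi_3=\omega(\theta_2+\frac32\theta_1^2)$. So $F_3=K(\omega,\theta_1,\theta_2)$. Under (H2) or (H3) this field is not $K(\omega)$. Hence $m<3$, the group $G_3$ is not abelian, and (a) applies.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
For $k\geq4$ consider
\[
X=x\big(x-(k-3)y^{k-2}\big)\frac{\partial}{\partial x}+y\big(x^2+x^2y+(x-1)y^{k-2}\big)\frac{\partial}{\partial y}.
\]
It has the elementary first integral
\[
H=\rme^x\Big(\frac1y+1+\frac{y^{k-3}}{x}\Big).
\]
Along $\Gamma:y=0$ the foliation is
\[
y'=y+y^2+\Big(\frac{k-2}{x}-\frac1{x^2}\Big)y^{k-1}+\frac{k-3}{x}\,y^k+O(y^{k+1}).
\]
Thus $\alpha=1$, and (H1) holds with the irregular point at infinity. The function $\beta_k$ has a simple pole at $0$. This never happens for $h'+(k-1)h$ with $h$ rational, so (Hk) holds.

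The rational function $u=\rme^x/H$ satisfies $u'=u$. Hence $\cF$ is defined by the closed rational form $du/u-dx$, and it is rationally integrable.
\end{proof}

\begin{remark}\label{rem:correct}
The proof of \cite[Proposition~3.3]{ALMP} uses that $\theta_{k-1}\in F_k$. This can fail for $k\geq4$. For instance,
\[
\varphi_4=\omega\Big(\theta_3+2\int\theta_1\theta_2'\,ds+4\theta_1\theta_2+3\theta_1^3\Big).
\]
The Risch equation must be applied to the coefficient of $t^k$ \emph{after} the lower terms have been normalised. That is, (Hk) should be replaced by the condition $b_{k-1}\neq0$ in \eqref{eq:nf}. With this change the conjecture holds for all $k$, by Proposition~\ref{prop:groups} and Theorem~A(a).

The non-existence of rational first integrals is not affected, since it follows from (H1) alone. Indeed, after subtracting a constant, such an integral would begin with $wu^r$, where $r\neq0$ and $\cR_rw=0$.
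\end{remark}

\section{Proof of Theorems B and C}\label{sec:C}

In this section we assume the hypotheses of Theorem~C. We write $\cA^i=\Omega^i_S(\log\Gamma)$.

\subsection{The singular points on $\Gamma$}
A reduced singular point has exactly two formal separatrices, which are smooth and transverse. Together with the formal normal form of a saddle-node (see \cite[Chapter~1]{Br}), this gives the following description. At each $p\in\Gamma$ there are formal coordinates, again called $(s,t)$, such that $\Gamma=\{t=0\}$ and $\Omega_U$ is a unit times
\[
\Omega_p=s^{\mu}\frac{dt}{t}-b(s,t)\,ds,\qquad b\in\C[[s,t]].
\]
The integer $\mu=\mu_p$ falls into one of three cases:
\begin{itemize}
\item $\mu=0$, and $p$ is a regular point;
\item $\mu=1$, and the \emph{index} $\lambda_p=b(0,0)$ is not in $\Q_{>0}$;
\item $\mu\geq2$, and $b(0,0)\neq0$.
\end{itemize}
The residues of the $\Omega_U$ form a section of $\cO(L)|_\Gamma$, so $\nu=\sum_p\mu_p$.

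\begin{lemma}\label{lem:trans}
The function $\omega$ is transcendental over $K$.
\end{lemma}

\begin{proof}
Otherwise a power of $\omega$ lies in $K$, so $d\omega/\omega$ has only simple poles, with rational residues. At $p$ this form differs from $b(s,0)s^{-\mu}ds$ by the logarithmic differential of a Laurent series. Hence every singular point on $\Gamma$ has $\mu_p=1$ and $\lambda_p\in\Q$, and so $\lambda_p\leq0$. This contradicts the Camacho--Sad formula $\sum\lambda_p=\Gamma^2>0$ \cite[Chapter~3]{Br}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\eta$ be a rational form which is a logarithmic solution of $(E_\eps)$ modulo $t^k$. Write the corresponding solution for $\Omega_p$ as $A\,ds+B\,dt/t$, with $A,B\in\C((s))[[t]]$. Then $B$ and $s^\mu A$ belong to $\C[[s,t]]$ modulo $t^k$.
\end{lemma}

\begin{proof}
Put $A=\sum A_jt^j$ and $B=\sum B_jt^j$. The system says that $B_j'=jA_j$ for $j<k$, and that
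\begin{equation}\label{eq:loc}
s^\mu A+bB\equiv\eps(\mu s^{\mu-1}+t\,\partial_tb)\pmod{t^k}.
\end{equation}
So $B_0$ is constant. Let $1\leq j<k$ and suppose that $B_0,\dots,B_{j-1}$ have no pole. Then $s^\mu B_j'+j\,b(s,0)B_j$ has no pole.

If $B_j$ had a pole of order $e\geq1$, the leading term of this expression would be polar. Its coefficient would be that of $B_j$ multiplied by $-e$, by $j\lambda_p-e$ or by $j\,b(0,0)$, according to the three cases. None of these factors vanishes, so $B_j$ has no pole. The claim about $A$ follows from \eqref{eq:loc}.
\end{proof}

\subsection{From approximate to exact solutions}
We need two facts about a vector bundle $\cE$ of rank two on $S$. First, if $\cE\to\mathcal Q$ is a surjection onto a line bundle on $\Gamma$, its kernel $\cE'$ is a vector bundle, and
\begin{equation}\label{eq:elm}
c_1(\cE')=c_1(\cE)-\Gamma,\qquad c_2(\cE')=c_2(\cE)-c_1(\cE)\cdot\Gamma+\deg\mathcal Q
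\end{equation}
(see \cite[Chapter~2]{Fr}). The second is Bogomolov's theorem.

\begin{theorem}[{\cite{Bo}, \cite[Chapter~9]{Fr}}]\label{thm:bog}
If $\Delta=c_1(\cE)^2-4c_2(\cE)>0$, there is a non-zero map $\cO(M)\to\cE$ such that $T=2M-c_1(\cE)$ satisfies $T^2\geq\Delta$ and has positive intersection with every ample divisor.
\end{theorem}

\begin{proposition}\label{prop:key}
Let $k>k_\eps$. If $(E_\eps)$ has a logarithmic solution $\eta$ modulo $t^k$, then it has an exact rational solution congruent to $\eta$ modulo $t$.
\end{proposition}

\begin{proof}
We take $\Omega_0$ rational. Since $\eta$ matters only modulo $t^k$, we may assume that it is rational too. We write $\eta_U$ for the corresponding solution for $\Omega_U$.

\smallskip
\emph{Step 1: a vector bundle.} Let $\cE_0$ be the sheaf whose sections over $U$ are the pairs
\[
(h,\Theta_U)\in\cO\oplus\cA^1\qquad\text{with}\qquad \Theta_U\wedge\Omega_U=\eps\,h\,d\Omega_U .
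\]
When $\Omega_{U'}=g\Omega_U$, we glue by $\Theta_{U'}=\Theta_U+\eps h\,dg/g$. Locally $\cE_0$ is the kernel of a map $\cO\oplus\cA^1\to\cA^2$. It is therefore reflexive of rank two, and hence locally free.

The projection onto $h$ gives an exact sequence
\[
0\to\cO(-L)\to\cE_0\to\mathcal I\to0 ,
\]
where $\mathcal I$ is an ideal sheaf. If $\eps=0$, then $\mathcal I=\cO$. If $\eps=1$, then $\mathcal I$ contains the coefficients of $\Omega_U$, so its colength is at most $c$. Thus $c_1(\cE_0)=-L$ and $c_2(\cE_0)\leq\eps c$.

\smallskip
\emph{Step 2: modifications along $\Gamma$.} For $0\leq j\leq k$, let $\cE_j\subset\cE_0$ consist of the sections such that
\[
\Xi:=\Theta_U-h\,\eta_U\equiv0\pmod{t^j}.
\]
This is a condition at the generic point of $\Gamma$, and $\Xi$ does not depend on $U$. We always have $\Xi\wedge\Omega_U\equiv0$ modulo $t^k$. So for $j<k$ a section of $\cE_j$ satisfies
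\[
\Xi\equiv\psi\,t^j\,\Omega_U\pmod{t^{j+1}},\qquad\psi\in K,
\]
where $t$ is a local equation of $\Gamma$. This defines a map from $\cE_j$ to the rational sections of $\cO(-L-j\Gamma)|_\Gamma$, with kernel $\cE_{j+1}$. Its image $\mathcal Q_j$ is not zero, as the section $(0,t^j\Omega_U)$ shows.

By Lemma~\ref{lem:local}, at any $p\in\Gamma$ the coefficient of $dt/t$ in $\Xi$ is a power series modulo $t^k$. Hence $s^{\mu_p}\psi$ has no pole at $p$. It follows that $\mathcal Q_j$ is a line bundle on $\Gamma$ with
\[
\deg\mathcal Q_j\leq(-\nu-j\delta)+\sum_p\mu_p=-j\delta .
\]
By \eqref{eq:elm} and induction, $c_1(\cE_j)=-L-j\Gamma$ and $c_2(\cE_{j+1})\leq c_2(\cE_j)+\nu$. Thus $c_2(\cE_k)\leq\eps c+k\nu$. Since $k>k_\eps$, the discriminant $\Delta$ of $\cE_k$ satisfies
\begin{align*}
\delta\Delta&\geq\delta\big((L+k\Gamma)^2-4\eps c-4k\nu\big)\\
&=(k\delta-\nu)^2-(\nu^2-\delta L^2)-4\eps\delta c\;>\;\kappa^2 .
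\end{align*}

\smallskip
\emph{Step 3: the destabilising subsheaf.} Theorem~\ref{thm:bog} gives a map $\cO(M)\to\cE_k$, with $T=2M+L+k\Gamma$. As $\Gamma$ is irreducible and $\delta>0$, it is nef. Hence $T\cdot\Gamma\geq0$. The Hodge index theorem gives $(T\cdot\Gamma)^2\geq\delta T^2>\kappa^2$, so
\begin{equation}\label{eq:T}
T\cdot\Gamma>|\kappa| .
\end{equation}
Let $(h,\Theta_U)$ be the image of a local generator of $\cO(M)$. We claim that $h\not\equiv0$ modulo $t^k$. Otherwise we get a non-zero map from $\cO(M)$ to $\cO(-k\Gamma)$, if $h\neq0$, or to $\cO(-L-k\Gamma)$, if $h=0$. In both cases $M\cdot\Gamma\leq-k\delta$. Then $T\cdot\Gamma\leq\nu-k\delta<0$, which contradicts \eqref{eq:T}.

So the rational form $\Theta_U/h$ is congruent to $\eta_U$ modulo $t$. It satisfies the second equation of $(E_\eps)$ exactly.

\smallskip
\emph{Step 4: this form is closed.} Consider
\[
\sigma=h^2\,d(\Theta_U/h)=h\,d\Theta_U-dh\wedge\Theta_U=h^2d\eta_U+h\,d\Xi-dh\wedge\Xi .
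\]
By the first expression, $\sigma$ does not depend on $\Omega_U$, and it is multiplied by $g^2$ when the generator of $\cO(M)$ is multiplied by $g$. By the second, it is a regular section of $\cA^2=\cO(K_S+\Gamma)$. By the third, it vanishes modulo $t^k$. So $\sigma$ is a global section of $\cO(K_S+\Gamma-k\Gamma-2M)$. By adjunction and \eqref{eq:T},
\[
(K_S+\Gamma-k\Gamma-2M)\cdot\Gamma=(K_S+\Gamma+L-T)\cdot\Gamma=\kappa-T\cdot\Gamma<0 .
\]
Since $\Gamma$ is nef, $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{lem:trans}, the results of Sections~\ref{sec:galois} and~\ref{sec:A} apply.

Let $k>k_0$ and let $G_k$ be abelian. Propositions~\ref{prop:groups}, \ref{prop:forms}(a) and~\ref{prop:key} give a rational solution of $(E_0)$ with residue $1$. This is a closed rational form defining $\cF$. We saw in Section~\ref{sec:A} that such a form makes $\cF$ rationally integrable, that this yields an elementary first integral, and that then $G_k$ is abelian. This proves (a).

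Let $k>k_1$ and $\dim G_k\leq2$. In the same way we get a rational solution of $(E_1)$, and hence a Liouvillian first integral. The converse is Theorem~A(a).
\end{proof}

\begin{proof}[Proof of Theorem B{\rm(a),(b)}]
For the line at infinity we have $\delta=1$, $\cO(L)=\cO(N+1)$ and $\cA^1\simeq\cO(-1)^{\oplus2}$. Hence $\nu=N+1$, $\kappa=N-1$ and $c=c_2(\cO(N)^{\oplus2})=N^2$. Therefore $k_0=2N$ and $k_1=N+1+\sqrt{(N-1)^2+4N^2}$.
\end{proof}

\section{Examples and algorithmic considerations}\label{sec:ex}

Under the hypotheses of Theorem~B, integrability is decided as follows.
\begin{itemize}
\item[1)] Compute $b_j$ in \eqref{eq:nf} for $j\leq k_1$. Each step asks for a rational solution of one Risch equation, which is a decidable problem \cite{Ri}.
\item[2)] There is an elementary first integral if and only if $b_1=\dots=b_{2N}=0$.
\item[3)] There is a Liouvillian first integral if and only if at most one of the $b_j$ with $j\leq k_1$ is non-zero.
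\end{itemize}
To show that one cannot stop earlier, we need an independent way of excluding Liouvillian first integrals. For the line at infinity one has
\[
\alpha=\frac{P_N(1,s)}{sP_N(1,s)-Q_N(1,s)},
\]
where $P_N,Q_N$ are the homogeneous parts of degree $N$. If the denominator has $N+1$ distinct roots, these are the singular points on $\Gamma$, and the indices are the residues of $\alpha$.

\begin{lemma}\label{lem:lines}
Suppose that the line at infinity is invariant and carries $N+1$ singular points, whose indices are pairwise distinct and not rational. Suppose that $\cF$ is invariant under a homothety $(x,y)\mapsto(\xi x,\xi y)$ with $\xi\neq1$. If $X$ has a Liouvillian first integral, then it has $N+1$ invariant lines through the origin.
\end{lemma}

\begin{proof}
If $m<\infty$, system $(E_1)$ has a rational solution with residue $B_0=m$, by Proposition~\ref{prop:forms}(c). If $m=\infty$, system $(E_0)$ has a rational solution with residue $B_0=1$, by Proposition~\ref{prop:key}. Let $\eta$ be this solution, written for the polynomial form $\Omega$. It is closed, and $\eta\wedge\Omega$ has no poles in $\C^2$. So each of its polar curves in $\C^2$ is invariant and carries a constant residue.

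At a singular point $p\in\Gamma$, apply Lemma~\ref{lem:local} and \eqref{eq:loc} for all $k$. They show that $\eta$ has a simple pole along the separatrix transverse to $\Gamma$, with residue $\eps-\lambda_pB_0$. These $N+1$ numbers are non-zero and distinct. So the transverse separatrices lie on distinct irreducible polar curves.

Every branch at infinity of an invariant curve is one of these separatrices. Each of our curves therefore meets $\Gamma$ once and transversally, so it is a line. The homothety preserves each separatrix, so these lines contain the origin.
\end{proof}

\medskip\noindent\textbf{Example 1 (the order $2N+1$ is optimal).}
For $N\geq2$ let
\[
X=(1+x^N-y^N)\frac{\partial}{\partial x}+(1+Nx^N+x^{N-1}y)\frac{\partial}{\partial y}.
\]
Here $\alpha=(s^N-1)/(s^{N+1}+N)$. The index at a root $\zeta$ of $s^{N+1}+N$ is $(1+\zeta/N)/(N+1)$. The roots are algebraic integers with $1<|\zeta|<2$, so the indices are distinct and not rational. In particular the singular points on $\Gamma$ are reduced. The foliation is invariant under the homotheties with $\xi^N=1$, and $X$ does not vanish at the origin. By Lemma~\ref{lem:lines}, $X$ has no Liouvillian first integral, and hence no elementary one.

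Now put $V=Nx^{N+1}+y^{N+1}+(N+1)x$. We have
\[
\operatorname{div}X=(N+1)x^{N-1},\qquad X(V)=(N+1)(x^{N-1}V+1).
\]
Therefore
\[
d\Big(\frac{\Omega}{V}\Big)=(N+1)\frac{dx\wedge dy}{V^2}=\frac{N+1}{t^2V^2}\;ds\wedge\frac{dt}{t}\equiv0\pmod{t^{2N}} .
\]
The form $-\Omega/V$ is logarithmic with residue $1$. By Proposition~\ref{prop:forms}(a), $m\geq2N$, so $G_{2N}$ is abelian. Since $f\in tK[[t^N]]$, Remark~\ref{rem:sym} gives $n\geq3N$, so $\dim G_{3N}\leq2$. This proves the first sentence of Theorem~B(c).

\medskip\noindent\textbf{Example 2 (the Liouvillian bound is attained).}
Let $a$ be a transcendental number, and let
\begin{align*}
P&=3x+5y+2ax^5y+60x^4y^2+32x^3y^3+6xy^5+5y^6,\\
Q&=3y+40x^6-3ax^4y^2-40x^3y^3-18x^2y^4+y^6 .
\end{align*}
Along the line at infinity the foliation is
\[
5\,\frac{t'}{t}=\frac{W+(5s+3)t^5}{U+s^2t^5},
\]
where
\begin{align*}
U&=s^7+s^6+10s^4+20s^3+as^2-8,\\
W&=5s^6+6s^5+32s^3+60s^2+2as .
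\end{align*}
These polynomials satisfy
\begin{equation}\label{eq:ids}
\begin{aligned}
sW-2U&=(3s^4+4s^3+4)(s^3+4),\\
sU'-2U&=(5s^4+4s^3+4)(s^3+4).
\end{aligned}
\end{equation}

The polynomial $U$ is irreducible over $\Q(a)$, and its roots $\zeta$ are transcendental numbers. By \eqref{eq:ids}, the index at $\zeta$ is
\[
\lambda=\frac{W(\zeta)}{5U'(\zeta)}=\frac{3\zeta^4+4\zeta^3+4}{5(5\zeta^4+4\zeta^3+4)} ,
\]
which is also transcendental. The field $\Q(\zeta)$ has degree $7$ over $\Q(a)$ and degree $4$ over $\Q(\lambda)$. Hence $\Q(a,\lambda)=\Q(\zeta)$, and the seven indices are distinct. The foliation is invariant under the homotheties with $\xi^5=1$, and the linear part of $X$ at the origin has only one eigendirection. By Lemma~\ref{lem:lines}, $X$ has no Liouvillian first integral.

We now show that $n\geq20$. Put
\[
q=\frac{s^2t^5}{U+s^2t^5},\quad \gamma=\frac2s-\frac{2s^3(s^3+4)}{U},\quad \rho=\frac34+\frac1s+\frac1{s^4},\quad D=\frac{U}{4s^8}.
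\]
From \eqref{eq:ids} we obtain $\gamma=2/s+(W-U')/U$ and
\[
\rho'+2\gamma\rho=\frac{5s+3}{s^2}-\frac WU,\qquad D'+3\gamma D=(1-\rho)\rho' .
\]
Taking the logarithmic derivative of $q/(1-q)=s^2t^5/U$, we find
\[
q'=q(1-q)\big(\gamma+(\rho'+2\gamma\rho)q\big).
\]
Let $e=\rho'+2\gamma\rho-\gamma$ and $\tau=(\rho-2\rho^2-D)/3$. The identity for $D$ gives $\tau'+3\gamma\tau+\rho e=0$. Hence $v=q+\rho q^3+\tau q^4$ satisfies
\[
v'=\gamma v+ev^2+(\tau'+3\gamma\tau+\rho e)q^4+O(q^5)=\gamma v+ev^2+O(v^5).
\]
So $\cF$ is defined by $\Omega_0=dv/v-(\gamma+ev+O(v^4))\,ds$, where $v$ is $t^5$ times a unit of $K[[t]]$. The closed form $dv/v-\gamma\,ds$ solves $(E_1)$ modulo $t^{20}$. Thus $\dim G_{20}\leq2$, which completes the proof of Theorem~B(c).

\medskip\noindent\textbf{Example 3 (the hypotheses cannot be dropped).}
Let
\[
X=(1+x^2y)\frac{\partial}{\partial x}+y\frac{\partial}{\partial y},\qquad \Gamma:y=0 .
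\]
Then $\alpha=1$, so (H1) holds, and $f\in\C[x][[y]]$. For $j\geq1$ the operator $\cR_j$ is bijective on $\C[x]$. Hence all the $b_j$ vanish and $G_k\simeq\C^*$ for every $k$.

As an equation for $x(y)$, the foliation is a Riccati equation. The substitution $x=-w_y/w$ turns it into $yw_{yy}+w=0$. By Kovacic's necessary conditions \cite{Kov}, this equation has Galois group $\mathrm{SL}_2(\C)$. So the Riccati equation has no algebraic solution, and therefore no Liouvillian first integral (see \cite[Section~2]{CP}).

In $\PP^1\times\PP^1$ we have $\Gamma^2=0$, and the only singular point on $\Gamma$ is a saddle-node. Thus $\delta>0$ cannot be weakened to $\delta\geq0$ in Theorem~C. Viewing $\Gamma$ as a line of $\PP^2$ and sending it to infinity, we see that the hypothesis on the singular points cannot be dropped from Theorem~B.

\medskip\noindent\textbf{Example 4.}
We complete the study of \cite[Example~1]{ALMP}, that is,
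\[
X=(x^3-y)\frac{\partial}{\partial x}+y(x^2-cx-b-ay)\frac{\partial}{\partial y},\qquad b\neq0,
\]
along $y=0$. It is shown there that (H2) holds if $c\neq-ab/3$, and the case $c=-ab/3$ is left undecided. In that case
\[
\frac{\beta_3}{6}=\cR_2\Big(\frac1{2x^6}-\frac{3}{2bx^4}+\frac{3}{2b^2x^2}\Big)+\frac{3c}{b^2x^4}.
\]
A rational solution of $\cR_2h=x^{-4}$ would have a simple pole at $0$ and no other finite pole. Its degree $r$ at infinity would be at least $-1$. Then $\cR_2h$ would have degree $r-1\geq-2$, which is absurd. So (H3) holds unless $c=0$.

If $a=c=0$, the form $\Omega/\big(y(bx-y)^3\big)$ is closed. By Theorem~A(b), $X$ has an elementary first integral if and only if $a=c=0$.

\end{document}
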